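\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Colombeau's Generalized Functions and the Surface Layer of a General Signature Change}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Colombeau's algebra is used to determine when a discontinuous metric has an Einstein tensor density that is independent of the profile of the regularization. In dimension $d\ge3$ this happens exactly when the metric varies inside the layer by tensors of rank one or of square zero. A linear interpolation between a Riemannian and a Lorentzian metric therefore requires a jump of rank one. For such jumps the surface tensor is found explicitly, with no symmetry and for an arbitrary measurable Lorentzian region. A timelike or null boundary carries a $\delta'$ double layer. If the layer is a measure, the boundary automatically consists of smooth spacelike hypersurfaces, and it can vanish only if these are totally geodesic.
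\end{abstract}

\section{Introduction}

In the proposal of Hartle and Hawking \cite{HH} the big bang is replaced by a Riemannian region, out of which the Lorentzian universe emerges. A classical model of this transition has three ingredients:
\begin{enumerate}
\item A Riemannian metric $g_-$ and a Lorentzian metric $g_+$, valid on the two sides of a surface $\Sigma$.
\item A metric on the whole manifold which jumps at $\Sigma$. Its curvature formally contains $\delta^2$, and products of $\delta$ with discontinuous functions.
\item A rule which gives these products a meaning. The part of the Einstein tensor then found on $\Sigma$ defines the surface stress-energy tensor, and its vanishing is the junction condition.
\end{enumerate}

The third ingredient has long been disputed. Ellis and coworkers \cite{Ellis}, and Hellaby and Dray \cite{HD}, ask only that the extrinsic curvature be continuous, and Dray \cite{Dray} obtained this condition from an action. Gibbons and Hartle \cite{GH}, Hayward \cite{Hay}, and Kossowski and Kriele \cite{KK} require it to vanish. Hayward \cite{Hay2} also derived the latter condition from a complex lapse, and Louko and Sorkin \cite{LS} used complex metrics to regularize degenerate ones.

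Mansouri and Nozari \cite{MN} applied Colombeau's algebra to the FRW metric with scale factor $R(t)$ and $g_{tt}=-f$, where $f$ is a smoothed sign function of $t$. They found
\begin{equation}\label{MN}
S^t{}_t=0,\qquad \kappa S^r{}_r=-2\dot R/R .
\end{equation}
Dray, Ellis and Hellaby \cite{DEH} pointed out that the later version \cite{MN2} of this calculation depends on the regularization. Kamleh \cite{Kam} concluded that the algebra does not decide between the junction conditions. Singh and Kothawala \cite{SK} dropped the symmetry by rotating the signature along an observer field, their curvature formulas being for a surface orthogonal to the observers. Capozziello, De Bianchi and Battista \cite{CDB} placed the change on a black hole horizon and removed the singular terms with Hadamard's finite part.

Outside signature change, the metrics of Geroch and Traschen \cite{GT} have square-integrable derivatives and so cannot jump. The Einstein tensor of a Kerr--Schild metric is linear in the profile \cite{GG}, which permits distributional profiles \cite{BN,Hub}. Silva, Carvalho and Garcia \cite{SCG} treat general jumps in Colombeau's algebra, keeping $\delta^2$ terms that have no distributional limit.

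We give a necessary and sufficient condition for the Einstein tensor density of a regularized jump to have a profile-independent limit (Theorem 1). It can be met for every Riemannian $g_-$ and Lorentzian $g_+$, even when the induced metric jumps. For the linear interpolations that meet it we compute the surface tensor, allowing twisting observers and a surface of any causal character (Theorem 2). Equation (\ref{MN}) is a special case. We then show that the smoothness and spacelike character of $\Sigma$, which are usually assumed, follow from the absence of a double layer (Theorem 3). Section 2 recalls what is needed of Colombeau's theory, section 3 contains the results, and section 4 comments on them.

\medskip\noindent
{\it Conventions and definitions}: The dimension is $d\ge3$, the Lorentzian signature is $(-+\dots+)$, and curvature follows Misner, Thorne and Wheeler. We write $[F]=F_+-F_-$, and $\hat F$ for the part of $F$ supported on $\Sigma$. The metrics $g_\pm$ are smooth on a common domain, and $\chi$ is the indicator function of the measurable region where $g_+$ applies. We study the density
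\[
E^\mu{}_\nu=\sqrt g\,G^\mu{}_\nu,\qquad \sqrt g=(\det g_{\mu\nu})^{1/2},
\]
so that $\hat E/\kappa$ is the surface stress-energy density. Measures are locally finite.

\section{A brief account of Colombeau's algebra}

A net $(u_\epsilon)$ of smooth complex functions is moderate if, on each compact set, each of its derivatives is $O(\epsilon^{-m})$ for some $m$. It is negligible if each derivative is $O(\epsilon^m)$ for every $m$. Colombeau's algebra $\mathcal G$ consists of the moderate nets modulo the negligible ones \cite{GKOS}. We write $u\approx T$ if $u_\epsilon$ converges to the distribution $T$. This relation is preserved by linear differential operators with smooth coefficients, but not by products.

An element of $\mathcal G$ is invertible exactly when, on each compact set, $|u_\epsilon|\ge\epsilon^m$ for some $m$ and all small $\epsilon$ \cite{GKOS}. A real smoothing of the sign function has a zero for every small $\epsilon$, whatever value it is given at $t=0$. Hence the inverse $1/f$ needed for (\ref{MN}) does not exist in $\mathcal G$. We avoid the zero by letting the metric be complex inside the layer. The real smoothing will be recovered as a limiting case.

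We separate the values that the metric takes from the rate at which it takes them. A {\it path} is a smooth family $g(s,x)$, $s\in\mathbb R$, of nondegenerate complex symmetric tensors, equal to $g_-$ for $s\le0$ and to $g_+$ for $s\ge1$. The root $\sqrt g$ is continued in $s$. A {\it profile} is a moderate net of real functions $s_\epsilon(x)$, locally uniformly bounded, with $s_\epsilon\to\chi$ in $L^1_{\rm loc}$. Any mollification of $\chi$ is a profile. Together they define a metric
\begin{equation}\label{reg}
g_\epsilon(x)=g(s_\epsilon(x),x)\approx(1-\chi)g_-+\chi g_+ ,
\end{equation}
whose inverse and curvature exist in $\mathcal G$. Attaching a path to a jump is the device used for nonconservative products by Dal Maso, LeFloch and Murat \cite{DLM}.

We need one rule of calculation. Let $F(s,x)$ be smooth, and put $P(s,x)=\int_0^sF(s',x)\,ds'$ and $\bar F(x)=P(1,x)$. Then
\[
F(s_\epsilon,x)\,\partial_\rho s_\epsilon=\partial_\rho\{P(s_\epsilon,x)\}-(\partial_\rho P)(s_\epsilon,x).
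\]
Since $P(s_\epsilon,x)\to\chi\bar F$ and $(\partial_\rho P)(s_\epsilon,x)\to\chi\,\partial_\rho\bar F$ in $L^1_{\rm loc}$, every profile gives
\begin{equation}\label{rule}
F(s_\epsilon,x)\,\partial_\rho s_\epsilon\approx\bar F\,\partial_\rho\chi .
\end{equation}
Terms quadratic in $\partial s_\epsilon$ obey no such rule.

We call a path {\it stable} if, for every $\chi$, the density $E$ of (\ref{reg}) has a distributional limit which is the same for all profiles. We call it {\it stable at} $\Sigma=\{t=0\}$ if this holds for the profiles $s_\epsilon=\sigma(t/\epsilon)$, where $\sigma$ is smooth and equal to $0$ near $-\infty$ and to $1$ near $+\infty$.

\section{Distributional treatment of a general signature change}

\subsection{Which paths are stable}

Our starting point is Freud's identity \cite{Freud}, which was applied to Kerr--Schild metrics in \cite{GG}. In any chart,
\begin{equation}\label{freud}
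E^\mu{}_\nu=\partial_\lambda U^{\mu\lambda}{}_\nu-\Theta^\mu{}_\nu ,
\end{equation}
where
\begin{align*}
U^{\mu\lambda}{}_\nu&=\frac{g_{\nu\sigma}}{2\sqrt g}\,\partial_\rho\bigl\{(\det g)(g^{\mu\sigma}g^{\lambda\rho}-g^{\lambda\sigma}g^{\mu\rho})\bigr\},\\
\Theta^\mu{}_\nu&=\frac12\Bigl(\delta^\mu_\nu L-\partial_\nu g_{\alpha\beta}\,\frac{\partial L}{\partial(\partial_\mu g_{\alpha\beta})}\Bigr),\\
L&=\sqrt g\,g^{\alpha\beta}\bigl(\Gamma^\lambda_{\alpha\sigma}\Gamma^\sigma_{\beta\lambda}-\Gamma^\lambda_{\alpha\beta}\Gamma^\sigma_{\lambda\sigma}\bigr).
\end{align*}
After division by $\sqrt g$ this is a rational identity in the metric and its derivatives, so it holds for complex metrics as well.

Insert $g(s(x),x)$, and write $\xi=ds$ and $V=g^{-1}\partial_sg$. The part of $\Gamma^\lambda_{\mu\nu}$ that is linear in $\xi$ is
$\frac12(V^\lambda{}_\mu\xi_\nu+V^\lambda{}_\nu\xi_\mu-\xi^\lambda V_{\mu\nu})$.
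The parts of the two contractions in $L$ that are quadratic in $\xi$ are therefore
\[
\tfrac12\,\xi\cdot V^2\xi-\tfrac14(\xi\cdot\xi)\tr V^2
\qquad\text{and}\qquad
\tfrac12(\tr V)\,\xi\cdot V\xi-\tfrac14(\xi\cdot\xi)(\tr V)^2 .
\]
So the quadratic part of $L$ is $\frac12\sqrt g\,Q^{\lambda\rho}\xi_\lambda\xi_\rho$, where $Q$ is the second Newton tensor of $V$:
\begin{equation}\label{Q}
Q=V^2-(\tr V)V+\tfrac12\bigl((\tr V)^2-\tr V^2\bigr)\,\mathbf 1 .
\end{equation}
The chain rule gives $V_{\alpha\beta}\,\partial L/\partial(\partial_\mu g_{\alpha\beta})=\partial L/\partial\xi_\mu$. Hence the quadratic part of $-\Theta^\mu{}_\nu$ is
\begin{equation}\label{W}
W^\mu{}_\nu(\xi)=\tfrac14\sqrt g\,\bigl(2Q^{\mu\lambda}\xi_\lambda\xi_\nu-\delta^\mu_\nu\,Q^{\lambda\rho}\xi_\lambda\xi_\rho\bigr).
\end{equation}

The superpotential is linear in the first derivatives of the metric. Suppressing $\mu$ and $\nu$, we can thus write
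\[
U^\lambda=U_1^{\lambda\rho}\xi_\rho+U_0^\lambda,\qquad \Theta=-W+\Theta_1^\rho\xi_\rho+\Theta_0,
\]
with coefficients that are smooth in $(s,x)$. At $s=0$ and $s=1$ the terms $U_0$, $\Theta_0$ are those of $g_-$ and $g_+$. Rule (\ref{rule}) now shows that, for every path and every profile,
\begin{align}
E-W&\approx(1-\chi)E_-+\chi E_++\hat E,\label{limit}\\
\hat E&=\partial_\lambda\bigl(\bar U_1^{\lambda\rho}\,\partial_\rho\chi\bigr)+\bigl([U_0^\rho]-\bar\Theta_1^\rho\bigr)\partial_\rho\chi .\label{general}
\end{align}
Stability thus depends on $W$ alone.

Take coordinates $(t,y)$ and $s_\epsilon=\sigma(t/\epsilon)$. Let $\mathcal W(s,t,y)$ be (\ref{W}) evaluated on $\xi=dt$. For a test function $\varphi$, the substitution $t=\epsilon\tau$ gives
\begin{align}
\int W\varphi={}&\frac1\epsilon\iint\sigma'^2\,(\mathcal W\varphi)(\sigma,0,y)\,d\tau\,dy\nonumber\\
&+\iint\tau\sigma'^2\,\partial_t(\mathcal W\varphi)(\sigma,0,y)\,d\tau\,dy+O(\epsilon).\label{exp}
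\end{align}
If $\mathcal W=O(t^2)$, this tends to zero.

Suppose conversely that the path is stable at $\Sigma$. The first integral must vanish for all $\sigma$ and $\varphi$. Choose $\sigma$ monotone, with $\sigma'>0$ wherever $0<\sigma<1$, and put $m=\sigma'\circ\sigma^{-1}$. The condition reads
\[
\int_0^1\mathcal W(s,0,y)\,m(s)\,ds=0 .
\]
We may add to $m$ a small multiple of any real test function on $(0,1)$, because solving $\sigma'=m(\sigma)$ then gives another admissible $\sigma$. It follows that $\mathcal W(s,0,y)=0$.

Now replace $\sigma(\tau)$ by $\sigma(\tau-c)$. The second integral in (\ref{exp}) changes by
\[
c\iint\sigma'^2\,\partial_t\mathcal W(\sigma,0,y)\,\varphi(0,y)\,d\tau\,dy .
\]
This must vanish too, and the same argument gives $\partial_t\mathcal W(s,0,y)=0$. The trace of $\mathcal W$ is $\frac14(2-d)\sqrt g\,Q^{tt}$, so $\mathcal W=O(t^2)$ is equivalent to $Q^{\mu t}=O(t^2)$.

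A stable path is stable at every hypersurface, and so has $Q=0$. Conversely $Q=0$ gives $W=0$ for every profile. To solve this equation, note that
\[
\tr Q=\tfrac12(d-2)\bigl((\tr V)^2-\tr V^2\bigr).
\]
Hence $Q=0$ is equivalent to $V^2=(\tr V)V$. If $\tr V=0$, this says $V^2=0$. Otherwise it says that $V/\tr V$ is a projection of trace one, that is, $V$ has rank one. We have proved the following.

\begin{theorem}
Let $g(s,x)$ be a path and $V=g^{-1}\partial_sg$.
\begin{enumerate}
\item[(a)] The path is stable at $\{t=0\}$ if and only if $Q^{\mu\lambda}\partial_\lambda t=O(t^2)$ for every $s$.
\item[(b)] The path is stable if and only if, at every $(s,x)$, either $V$ has rank one or $V^2=0$.
\end{enumerate}
In both cases $E\approx(1-\chi)E_-+\chi E_++\hat E$, with $\hat E$ given by (\ref{general}).
\end{theorem}

The case $V^2=0$ includes the Kerr--Schild deformations. These cannot take $g_-$ to $g_+$, since $\tr V=\partial_s\log\det g$ and the determinant must change sign. Steps of rank one are therefore necessary.

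They are also sufficient. Let $g_-$ be Riemannian and $g_+$ Lorentzian. The tensors
\[
g^{(z)}=(1-z)g_-+zg_++iz(1-z)g_-,\qquad 0\le z\le1,
\]
are nondegenerate, since their imaginary part is definite for $0<z<1$. Near a compact set, a partition of unity provides finitely many one-forms $v_j$ and smooth linear functionals $c_j$ such that $J=\sum_jc_j(J)\,v_j\otimes v_j$ for every symmetric tensor $J$. This is Nash's decomposition \cite{Nash}.

Divide $[0,1]$ into $m$ equal parts and decompose each increment of $g^{(z)}$ in this way. Add the terms one at a time, using smooth monotone cutoffs that are flat at their ends. The resulting path stays within $O(1/m)$ of the family $g^{(z)}$, so it is nondegenerate for large $m$. Its derivative has rank at most one.

Consider finally a {\it straight} path $g_-+z(s)(g_+-g_-)$, with $z(s)$ complex. Here $V=z'g^{-1}(g_+-g_-)$, and $\tr V\ne0$ for some $s$. Theorem 1 gives the second part of the next statement.

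\begin{corollary}
On a relatively compact region, any Riemannian $g_-$ and Lorentzian $g_+$ are joined by a stable path. A straight path between them is stable if and only if $g_+-g_-$ has rank one everywhere.
\end{corollary}

\subsection{The surface tensor}

Let $g_-$ be Riemannian, $g_+$ Lorentzian, and their difference of rank one. Locally $g_+=g_--(1+\ell^2)\,\theta\otimes\theta$, where $\theta$ is a unit one-form for $g_-$ and $\ell>0$ is smooth. Let $u$ be the vector $g_-$-dual to $\theta$, and put $\gamma=g_--\theta\otimes\theta$. The straight paths are then
\begin{equation}\label{wick}
g=N^2\,\theta\otimes\theta+\gamma,\qquad \sqrt g=N\sqrt{g_-}\,,
\end{equation}
with $N$ running from $1$ to $\pm i\ell$ without vanishing. We take the upper sign; the lower one gives complex conjugate results. From now on $N(x)$ is an arbitrary smooth nonvanishing complex function.

Call $\ker\theta$ horizontal, and let Latin indices refer to a $\gamma$-orthonormal horizontal frame $e_a$. We do not assume that $\ker\theta$ is integrable. Define the expansion, twist and acceleration of the observers by
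\[
k=\tfrac12\mathcal L_u\gamma,\qquad w_{ab}=\tfrac12\,d\theta(e_a,e_b),\qquad A_a=d\theta(u,e_a),
\]
and put $p=k-(\tr k)\gamma$. Since $d\ge3$, $p$ vanishes only where $k$ does. Let $D$ be the horizontal projection of $\nabla$, taken along horizontal vectors. By Koszul's formula it does not depend on $N$.

The unit vector $n=u/N$ has the dual form $N\theta$. Computing $\mathcal L_n\gamma$ and $d(N\theta)$, we get
\begin{gather*}
\nabla_\mu n_\nu=K_{\mu\nu}+\omega_{\mu\nu}+n_\mu\beta_\nu,\\
K=N^{-1}k,\qquad \omega=Nw,\qquad \beta_a=A_a-N^{-1}D_aN .
\end{gather*}
The Codazzi, Ricci and Gauss equations of a unit vector field (see \cite{EMM}, with the signs adapted to $g(n,n)=1$) are
\begin{align}
G(n,e_a)&=D^b\bigl(K_{ab}-\gamma_{ab}\tr K+\omega_{ab}\bigr)-2\omega_{ab}\beta^b,\label{cod}\\
R_{anbn}&=-(\mathcal L_nK)_{ab}+D_{(a}\beta_{b)}-\beta_a\beta_b+\cdots,\label{ric}\\
R_{abcd}&=(\text{terms independent of }N)+\cdots .\label{gauss}
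\end{align}
The dots denote terms quadratic in $(K,\omega)$. The component $G(n,n)$ is a contraction of (\ref{gauss}). The component $G_{ab}$ is $R_{anbn}-\gamma_{ab}R_{cncn}$ plus contractions of (\ref{gauss}).

We refer $E$ to the frame $(u,e_a)$ and to the volume element of $g_-$. Then
\[
E^0{}_0=NG(n,n),\quad E^0{}_a=G(n,e_a),\quad E^a{}_0=N^2G(n,e_a),\quad E_{ab}=NG_{ab}.
\]
In (\ref{ric}) we have $N\mathcal L_nK=\mathcal L_u(N^{-1}k)$. The squares of $DN$ cancel:
\begin{gather*}
N\bigl(D_{(a}\beta_{b)}-\beta_a\beta_b\bigr)=N\bigl(D_{(a}A_{b)}-A_aA_b\bigr)-Z_{ab}(N),\\
Z_{ab}(N):=D_{(a}D_{b)}N-2A_{(a}D_{b)}N .
\end{gather*}
Write $\equiv$ for equality up to terms $N^{-1}C_{-1}+NC_1+N^3C_3$, with $C_m$ smooth and independent of $N$. Equations (\ref{cod})--(\ref{gauss}) give
\begin{equation}\label{lin}
\begin{aligned}
E^0{}_0&\equiv0,\\
E^0{}_a&\equiv p_{ab}D^b(N^{-1})+3w_{ab}D^bN,\\
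E^a{}_0&\equiv-p^{ab}D_bN+w^{ab}D_b(N^3),\\
E_{ab}&\equiv-p_{ab}\,u(N^{-1})-Z_{ab}(N)+\gamma_{ab}Z^c{}_c(N).
\end{aligned}
\end{equation}

Thus $E$ is a {\it linear} differential expression in $N^{-1}$, $N$ and $N^3$, and we may pass to the limit term by term. The limiting values are
\[
N=1-(1-i\ell)\chi,\qquad N^{-1}=1-(1+i/\ell)\chi,\qquad N^3=1-(1+i\ell^3)\chi .
\]
The terms in which $\chi$ is not differentiated add up to $(1-\chi)E_-+\chi E_+$. Collecting the others, we obtain the surface tensor.

\begin{theorem}
Let $\chi$ be the indicator of any measurable set. Let $N_\epsilon$ be smooth nonvanishing functions with $N_\epsilon^m\to(1-\chi+i\ell\chi)^m$ in $L^1_{\rm loc}$ for $m=-1,1,3$. Then the metrics (\ref{wick}) have $E\approx(1-\chi)E_-+\chi E_++\hat E$, where $\hat E^0{}_0=0$ and
\begin{equation}\label{layer}
\begin{aligned}
\hat E^0{}_a&=-(1+i/\ell)\,p_{ab}D^b\chi-3(1-i\ell)\,w_{ab}D^b\chi,\\
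\hat E^a{}_0&=(1-i\ell)\,p^{ab}D_b\chi-(1+i\ell^3)\,w^{ab}D_b\chi,\\
\hat E_{ab}&=(1+i/\ell)\,p_{ab}\,u(\chi)+Y_{ab}-\gamma_{ab}Y^c{}_c,\\
Y_{ab}&=(1-i\ell)\,Z_{ab}(\chi)-2i\,D_{(a}\ell\,D_{b)}\chi .
\end{aligned}
\end{equation}
\end{theorem}

The result does not depend on the route taken by $N_\epsilon$ in the complex plane. It also covers a real smoothing $N^2=-f(t/\epsilon)$ of the kind used in \cite{MN}, where $f$ has only simple zeros and equals $\pm1$ near $\pm\infty$. Put $N=(-f(t/\epsilon)+i\eta)^{1/2}$ and let $\eta\downarrow0$. As $|f|^{-1/2}$ is locally integrable, the three powers of $N$ converge in $L^1_{\rm loc}$. Their integrals over the layer are $O(\epsilon)$, so the limit $\epsilon\to0$ is again (\ref{layer}), with $\ell=1$.

Suppose that the Lorentzian region is $\{\Phi>0\}$, with $d\Phi\ne0$ on $\Sigma$. Then $\hat E_{ab}$ contains the double layer
\begin{equation}\label{double}
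(1-i\ell)\,\bigl(D_a\Phi\,D_b\Phi-\gamma_{ab}\,|D\Phi|^2\bigr)\,\delta'(\Phi).
\end{equation}
The trace of the bracket is $(2-d)|D\Phi|^2$. So the double layer is present exactly where $\Sigma$ fails to be orthogonal to $u$. This includes every point at which $\Sigma$ is timelike or null for $g_+$.

Such points also fix the density weight. In $N^jE_{ab}$ we have
\[
N^jD_aD_bN=D_a(N^jD_bN)-jN^{j-1}D_aN\,D_bN .
\]
All remaining terms converge by (\ref{rule}). For $j\ne0$ the last term diverges like $1/\epsilon$ for some profile, by the argument following (\ref{exp}). In particular $G^\mu{}_\nu$ itself has in general no limit.

\subsection{The shape of the surface}

We now assume nothing about the Lorentzian region except measurability, and we define $\Sigma$ as the support of $d\chi$. Suppose that $\hat E$ is a measure. The term $u(\chi)$ cancels in ${\rm Re}\,\hat E_{ab}-\ell\,{\rm Im}\,\hat E_{ab}$. Undoing the trace reversal, which is possible for $d\ge3$, we find that
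\begin{equation}\label{hess}
D_{(a}D_{b)}\chi-B_{(a}D_{b)}\chi\quad\text{is a measure},\qquad B=2A-\frac{2\ell\,D\ell}{1+\ell^2}.
\end{equation}

Fix a point $x_0$ and a nonzero horizontal vector there. It extends to a horizontal field $X$ with $D_XX=0$. To construct $X$, solve the ordinary differential equation $D_{\dot x}\dot x=0$ for horizontal curves, starting from a transverse hypersurface. Contracting (\ref{hess}) twice with $X$ shows that $X^2\chi-B(X)X\chi$ is a measure. Choose $\psi>0$ with $X\psi=-B(X)\psi$, and coordinates in which $\psi X=\partial_1$. Then
\[
\partial_1^2\chi=\psi^2\bigl(X^2\chi-B(X)X\chi\bigr)
\]
is a measure. Let $\chi_h$ be the translate of $\chi$ by $h$ along $x^1$. Then
\[
\chi_h-2\chi+\chi_{-h}=\int_{-h}^h(h-|\tau|)\,(\partial_1^2\chi)_\tau\,d\tau
\]
is $O(h^2)$ in $L^1$ near $x_0$. Because $\chi$ takes only the values $0$ and $1$,
\[
|\chi_h-\chi|\le|\chi_h-2\chi+\chi_{-h}|
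\]
at every point. So $(\chi_h-\chi)/h\to0$ in $L^1$, and $X\chi=0$. Applying this to a basis of horizontal vectors at each point gives
\begin{equation}\label{Dchi}
D_a\chi=0 .
\end{equation}

It follows that $\chi$, and hence $\Sigma$, is invariant under the local flows $\phi^a$ of the fields $e_a$. For $x_0\in\Sigma$ the map
\[
\Psi(y)=\phi^1_{y_1}\circ\dots\circ\phi^{d-1}_{y_{d-1}}(x_0)
\]
embeds a small ball of $\mathbb R^{d-1}$ into $\Sigma$. Each vector $\partial\Psi/\partial y_a$ is a value of a push-forward of $e_a$ by such flows, and this push-forward also annihilates $\chi$. If the vector were not horizontal, then $d$ independent fields would annihilate $\chi$ near $\Psi(y)$. That contradicts $\Psi(y)\in\Sigma$. The image of $\Psi$ is therefore a smooth hypersurface orthogonal to $u$. In particular $w=0$ on $\Sigma$.

Suppose further that $\hat E$ is locally integrable. By (\ref{layer}) and (\ref{Dchi}), so is $p_{ab}u(\chi)$. Near a point where $p\ne0$ we then have $\chi\in W^{1,1}$. An indicator function in $W^{1,1}$ is locally constant, so the point is not in $\Sigma$. Hence $k=0$ on $\Sigma$. The second fundamental forms of our hypersurfaces are $k/N$, so they are totally geodesic for both metrics.

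Conversely, let (\ref{Dchi}) hold and let $k=0$ on $\Sigma$. Any smooth real $\varphi$ that vanishes on $\Sigma$ satisfies $\varphi\,d\chi=0$. Indeed, the truncations
\[
\varphi_m=\varphi-\max\bigl(-1/m,\min(\varphi,1/m)\bigr)
\]
vanish near $\Sigma$, so $d(\varphi_m\chi)=\chi\,d\varphi_m$, and they converge to $\varphi$ in $W^{1,1}_{\rm loc}$. Taking $\varphi=p_{ab}$ gives $\hat E=0$. We have thus shown:

\begin{theorem}
In the setting of Theorem 2, let $\Sigma={\rm supp}\,d\chi$.
\begin{enumerate}
\item[(a)] If $\hat E$ is a measure, then $D_a\chi=0$. Through each point of $\Sigma$ passes a smooth hypersurface contained in $\Sigma$ and orthogonal to $u$. The layer reduces to $\hat E_{ab}=(1+i/\ell)\,p_{ab}\,u(\chi)$.
\item[(b)] $\hat E$ is locally integrable if and only if $D_a\chi=0$ and $k=0$ on $\Sigma$. In that case $\hat E=0$ and these hypersurfaces are totally geodesic.
\end{enumerate}
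\end{theorem}

\subsection{Special cases}

For the FRW metric in four dimensions we have $\theta=dt$, $\ell=1$ and $p^a{}_b=-2(\dot R/R)\delta^a_b$. Theorem 2 gives
\[
\hat E^a{}_b=-2(1+i)\,\frac{\dot R}{R}\,\delta^a_b\,\delta(t),
\]
and all other components vanish. The real part comes from the Riemannian side and the imaginary part from the Lorentzian side. Each equals the value (\ref{MN}) of Mansouri and Nozari.

The spatial metric may also have a kink. Let $g=N(t)^2dt^2+h$, with $h$ continuous, and smooth up to $t=0$ from each side. Mollify $h$, and let $N_\epsilon(t)^{\pm1}$ be bounded, with $N_\epsilon\to1$ for $t<0$ and $N_\epsilon\to i$ for $t>0$. In the coordinate density, $\partial_tN$ and $\partial_t^2h$ occur only in the term $-\partial_t(\sqrt h\,N^{-1}p^a{}_b)$ of $E^a{}_b$. All other terms are bounded and converge almost everywhere. Therefore
\begin{equation}\label{kink}
\hat E^a{}_b=\sqrt h\,(p_-+ip_+)^a{}_b\,\delta(t).
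\end{equation}
This vanishes exactly when $k_-=k_+=0$, which is the condition of \cite{GH,Hay,Hay2}. The condition $k_-=k_+$ of \cite{Ellis,HD,Dray} says that the real and imaginary parts of (\ref{kink}) are equal.

Our last example is the black hole of \cite{CDB},
\[
ds^2=-\nu^2dT^2+\bigl(dr+\nu\sqrt{2M/r}\,dT\bigr)^2+r^2d\Omega^2 ,
\]
with $\nu=1$ for $r>2M$ and $\nu=i$ for $r<2M$. The static observers degenerate at the horizon, so we use Theorem 1(a) with any nonvanishing path $\nu(s)$. The tensor $V$ acts only in the $(T,r)$ plane. By the Cayley--Hamilton theorem $Q$ vanishes on that plane, so the path is stable at $r=2M$.

Put $F=1-2M/r$ and let $\nu=\nu(r)$ be smooth. For $r>2M$ the metric takes the form $-\nu^2Fdt^2+dr^2/F+r^2d\Omega^2$. Constant $\nu$ gives a vacuum, so (\ref{lin}) yields
\[
\sqrt{-g}\,G^\vartheta{}_\vartheta=r^2\sin\vartheta\,\Bigl(F\nu''+\tfrac32F'\nu'+\frac Fr\,\nu'\Bigr).
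\]
This identity is algebraic in $r,\nu,\nu',\nu''$, and so it holds for all $r>0$. In the limit $\nu'\to(1-i)\delta(r-2M)$. Using $F\delta=0$ and $F\delta'=-F'\delta$, we find
\begin{equation}
\sqrt{-g}\,G^\vartheta{}_\vartheta\approx(1-i)\,M\sin\vartheta\;\delta(r-2M).
\end{equation}
The finite-part prescription of \cite{CDB} finds no layer. The Einstein density has one for every smoothing $\nu_\epsilon(r)$ that converges in $L^1_{\rm loc}$.

\section{Concluding Remarks}

The dependence on the regularization noted in \cite{DEH} can be located exactly. For the Einstein density, all dependence on the profile sits in the tensor $Q$, and a signature change can avoid it only by using steps of rank one. For straight paths the surface tensor is then (\ref{layer}), of which the cosmological result (\ref{MN}) is the isotropic case. Requiring a simple layer forces the transition onto smooth hypersurfaces orthogonal to the observers. Requiring no layer makes them totally geodesic.

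These conclusions have two limits. For stable paths that are not straight, (\ref{general}) is independent of the profile but may depend on the path, and we have not classified the layers that can arise. Also, our results concern limits of the usual Einstein density. They do not exclude modified field equations, such as those of \cite{Dray}, which lead to the weaker junction condition.

\begin{thebibliography}{99}
\bibitem{HH} J. B. Hartle and S. W. Hawking, Phys. Rev. D 28 (1983) 2960.
\bibitem{Ellis} G. Ellis, A. Sumeruk, D. Coule and C. Hellaby, Class. Quantum Grav. 9 (1992) 1535.
\bibitem{HD} C. Hellaby and T. Dray, Phys. Rev. D 49 (1994) 5096.
\bibitem{Dray} T. Dray, J. Math. Phys. 37 (1996) 5627.
\bibitem{GH} G. W. Gibbons and J. B. Hartle, Phys. Rev. D 42 (1990) 2458.
\bibitem{Hay} S. A. Hayward, Class. Quantum Grav. 9 (1992) 1851; gr-qc/9509052.
\bibitem{KK} M. Kossowski and M. Kriele, Class. Quantum Grav. 10 (1993) 2363.
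\bibitem{Hay2} S. A. Hayward, {\it Complex lapse, complex action and path integrals}, gr-qc/9511007.
\bibitem{LS} J. Louko and R. D. Sorkin, {\it Complex actions in two-dimensional topology change}, gr-qc/9511023.
\bibitem{MN} R. Mansouri and K. Nozari, {\it Application of Colombeau's generalized functions to cosmological models with signature change}, gr-qc/9806007.
\bibitem{DEH} T. Dray, G. Ellis and C. Hellaby, {\it Note on signature change and Colombeau theory}, gr-qc/0012047.
\bibitem{MN2} R. Mansouri and K. Nozari, Gen. Rel. Grav. 32 (2000) 253.
\bibitem{Kam} W. Kamleh, {\it Signature changing space-times and the new generalised functions}, gr-qc/0004057.
\bibitem{SK} R. Singh and D. Kothawala, {\it Geometric aspects of covariant Wick rotation}, arXiv:2010.01822; see also D. Kothawala, arXiv:1802.07055.
\bibitem{CDB} S. Capozziello, S. De Bianchi and E. Battista, {\it Avoiding singularities in Lorentzian-Euclidean black holes: the role of atemporality}, arXiv:2404.17267.
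\bibitem{GT} R. Geroch and J. Traschen, Phys. Rev. D 36 (1987) 1017.
\bibitem{GG} M. G\"urses and F. G\"ursey, J. Math. Phys. 16 (1975) 2385.
\bibitem{BN} H. Balasin and H. Nachbagauer, Class. Quantum Grav. 10 (1993) 2271.
\bibitem{Hub} A. Huber, {\it General shells and generalized functions}, arXiv:2504.14402.
\bibitem{SCG} J. A. Silva, F. C. Carvalho and A. R. G. Garcia, {\it Generalized junction conditions for discontinuous metrics}, arXiv:2601.07936.
\bibitem{GKOS} M. Grosser, M. Kunzinger, M. Oberguggenberger and R. Steinbauer, {\it Geometric Theory of Generalized Functions with Applications to General Relativity}, Kluwer (2001).
\bibitem{DLM} G. Dal Maso, P. G. LeFloch and F. Murat, J. Math. Pures Appl. 74 (1995) 483.
\bibitem{Freud} P. Freud, Ann. Math. 40 (1939) 417.
\bibitem{Nash} J. Nash, Ann. Math. 60 (1954) 383.
\bibitem{EMM} G. F. R. Ellis, R. Maartens and M. A. H. MacCallum, {\it Relativistic Cosmology}, Cambridge University Press (2012).
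\end{thebibliography}

\end{document}
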